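\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Kb}{\overline{K}}

\begin{document}

\title{On smooth-Nisnevich coverings of algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Deshmukh and Hall that every algebraic
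stack has a smooth presentation to which all field-valued points lift, and that
the presentation can be chosen affine when the stack is quasi-compact and
quasi-separated with affine stabilizers. Their further assertion, that it can be
chosen \'etale when the stack is Deligne--Mumford, is false in general. We
determine exactly when it holds.
\end{abstract}

\maketitle

\section{Introduction}

A point of an algebraic stack with values in a field usually lifts to a given
presentation only after the field is extended. Arguments by Nisnevich descent,
such as those of motivic homotopy theory, call for presentations for which no
extension is needed. In this note, we construct them by Galois descent and linear
algebra.

\begin{definition}[\cite{Pir18,DH}]
A smooth morphism of algebraic stacks $X\to\sX$ is a \emph{smooth-Nisnevich
covering} if $X(K)\to\sX(K)$ is essentially surjective for every field $K$.
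\end{definition}

Under separation hypotheses, such coverings by schemes were obtained in
\cite[II.6.4]{Knu71}, \cite[\S6]{LMB} and \cite[Appendix B]{Ces15}. The
hypotheses were removed by Deshmukh and Hall \cite{DH} and by Chowdhury and
D'Angelo \cite[\S2.1]{CD24}. For stacks of finite type over a field with affine
stabilizers, a covering of finite type exists by \cite{Pir18} and \cite{AA}; see
\cite[Prop.~2.6]{DLP}. Deshmukh and Hall extended this boundedness result to the
non-noetherian case. The first two assertions of their main theorem
\cite[Thm.~1.2]{DH} are as follows.

\begin{theorem}\label{MT}
Let $\sX$ be an algebraic stack.
\begin{enumerate}
\item There is a smooth-Nisnevich covering $X\to\sX$ by a scheme.
\item When $\sX$ is quasi-compact and quasi-separated with affine stabilizers,
  there is one by an affine scheme.
\end{enumerate}
\end{theorem}

Their third assertion is that the covering in (1) can be chosen \'etale if $\sX$
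is Deligne--Mumford. \emph{This is false}, already for $B(\Z/2)$ over
$\mathbb{C}$ (Example~\ref{ex:BG}). In its place we prove the following sharp
statement.

\begin{theorem}\label{DM}
Let $\sX$ be a Deligne--Mumford stack.
\begin{enumerate}
\item There is an \'etale smooth-Nisnevich covering
  $\coprod_\alpha[Y_\alpha/G_\alpha]\to\sX$, where each $Y_\alpha$ is an affine
  scheme and each $G_\alpha$ is a finite group.
\item There is an \'etale smooth-Nisnevich covering of $\sX$ by a scheme if and
  only if the group $\Aut(x)$ is torsion-free for every field-valued point $x$.
\end{enumerate}
If $\sX$ is quasi-compact and quasi-separated, then the union in \textup{(1)}
can be chosen finite and the scheme in \textup{(2)} affine.
\end{theorem}

A quasi-separated Deligne--Mumford stack has finite stabilizers, so it satisfies
the condition in (2) exactly when it is an algebraic space. The motivic
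applications in \cite[\S3]{DH} do not use the false assertion.

For existence, \cite{DH} uses representability results for Hilbert stacks, while
\cite{CD24} uses symmetric powers, Hilbert's Theorem~90 and Knutson's theorem.
We apply a single fibre product construction three times. It turns a stack into
an algebraic space, an algebraic space into a separated one, and a separated one
into an affine scheme. No case of the theorem is assumed.

The larger saving is in boundedness. In \cite{DH} it is deduced from the theorem
that $\sX$ is stratified by quotients of quasi-affine schemes by general linear
groups \cite[Prop.~2.6]{HR15}. That theorem in turn rests on the resolution
property for gerbes and on the approximation of sheaves on non-noetherian stacks
\cite{Ryd16}. We use none of these results. Instead, we read off from the
composition law of a groupoid a bound on the degree of the extension needed to
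lift a point, and we conclude by descent over a product of fields.

\begin{remark}
Several of the ideas have earlier sources. Fibre powers of a presentation are the
tool of \cite{Knu71} and \cite[\S6]{LMB}, and the latter contains
Theorem~\ref{DM}(1) under separation hypotheses. Such constructions are iterated
by Balwe \cite[Lem.~3.1]{Bal} for higher stacks, and by Aizenbud and Avni
\cite{AA}. The plan of first bounding the degree of an extension is also that of
\cite{AA}, where the bound is obtained by stratifying a noetherian stack. Our
proof of the bound adapts the classical proof that affine algebraic groups are
linear \cite[\S\S3.3--3.4]{Wat79}. Points of algebraic spaces over products of
rings are studied in \cite[Thm.~1.3]{Bha16}.
\end{remark}

\noindent\textbf{Conventions.} Algebraic stacks are those of \cite{stacks}, so no
separation condition is implicit. Representable means representable by algebraic
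spaces, and products with no base indicated are over $\Z$. For $Z\to\sX$ and
$x\in\sX(K)$, we write $Z_x=\Spec K\times_{\sX}Z$. Besides routine descent and
spreading out, we use three general facts.
\begin{enumerate}
\item[(A)] A nonempty smooth algebraic space over a field has a point over a
  finite separable extension (apply \cite[Tag 056U]{stacks} to an \'etale chart).
\item[(B)] A field-valued point of a quasi-separated algebraic stack $\sX$
  factors through a monomorphism $\sG\to\sX$, where $\sG$, the residual gerbe,
  is an fppf gerbe over a field \cite[Thm.~B.2]{Ryd11}.
\item[(C)] If a directed inverse system of quasi-compact and quasi-separated
  algebraic spaces with affine transition maps has an affine limit, then one of
  its terms is affine \cite[Thm.~C]{Ryd15}.
\end{enumerate}
Facts (B) and (C) occur only in Lemma~\ref{L:slices}. The two theorems cited for
them are also among the inputs to \cite[Prop.~2.6]{HR15}.

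\section{Smooth-Nisnevich covers}

We first give the counterexample.

\begin{example}\label{ex:BG}
Let $k$ be an algebraically closed field and $G\neq1$ a finite group. Let
$X\to BG_k$ be \'etale, with $X$ an algebraic space. Then $X$ is \'etale over
$k$, so it is a disjoint union of copies of $\Spec k$, and every $G$-torsor on it
is trivial. Hence only trivial torsors lift to $X$. But if $G$ permutes the
variables of $L=k(t_g:g\in G)$, then $\Spec L\to\Spec L^G$ is a nontrivial
torsor. So $X\to BG_k$ is not a smooth-Nisnevich covering.

The step of \cite{DH} that fails is Proposition 2.7(2)(a),(b). For the finite
\'etale map $\Spec k\to BG_k$, the component of the relative Hilbert functor that
parameterizes the whole fibre is $BG_k$ itself, which is not an algebraic space.
\end{example}

We now turn to boundedness. Call a morphism $Z\to\sX$ a \emph{slice} if it is
locally of finite presentation and both $Z$ and $Z\times_{\sX}Z$ are affine
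schemes. A slice need not be flat.

\begin{lemma}\label{L:slices}
A quasi-compact and quasi-separated algebraic stack $\sX$ with affine stabilizers
has a finite, jointly surjective family of slices.
\end{lemma}

\begin{proof}
Choose a smooth surjection $\Spec A\to\sX$. Let $\fp\subset A$ be a prime with
residue field $k$, and put $u=\Spec k$. By (B), we have
$u\times_{\sX}u=u\times_{\sG}u$ for a gerbe $\sG$ over a field $\kappa$. This is
a torsor over $\Spec(k\otimes_\kappa k)$ under the stabilizer of $u$, so it is
affine.

Now $u$ is the limit of the schemes $Z=\Spec(A/I)_f$, where $I\subseteq\fp$ is
finitely generated and $f\notin\fp$. Thus $u\times_{\sX}u$ is the limit of the
quasi-compact and quasi-separated algebraic spaces $Z\times_{\sX}Z$. By (C), one
such $Z$ is a slice. As $\fp$ varies, these slices cover $\Spec A$ by
constructible subsets. The constructible topology is compact, so finitely many
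suffice.
\end{proof}

\begin{lemma}\label{L:degree}
Let $Z\to\sX$ be a slice. There is an integer $d$ such that, for every field $K$
and every $x\in\sX(K)$, the fibre $Z_x$ is empty or has a point over an extension
of $K$ of degree at most $d$.
\end{lemma}

\begin{proof}
Write $Z=\Spec A$ and $Z\times_{\sX}Z=\Spec B$. The latter is a groupoid over
$Z$. Its source map is of finite presentation, say
$B=A[f_1,\dots,f_m]/(r_1,\dots,r_l)$. The scheme of composable pairs $(g,h)$ is
the spectrum of a tensor product of two copies of $B$. So there are
$a_\nu,b_{j\nu}\in B$ with
\begin{equation}\label{E:comp}
f_j(gh)=\sum_{\nu=1}^n a_\nu(g)\,b_{j\nu}(h)\qquad(1\le j\le m).
\end{equation}
Choose $D\geq1$ such that all $r_i$ and $a_\nu$ are polynomials of degree at most
$D$ in the $f_j$. We claim that \emph{every nonempty $Z_x$ can be cut out in
$\A^n_K$ by polynomials of degree at most $D$}.

A point $y$ of $Z_x$ is an isomorphism from $x$ to the image of a point of $Z$.
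Fix $y_0\in Z_x(\Kb)$. Then $y\mapsto yy_0^{-1}$ identifies $(Z_x)_{\Kb}$ with a
fibre of the source map. Hence $Z_x=\Spec C$ is affine, and
\[
C_{\Kb}=B\otimes_A\Kb=\Kb[f_1,\dots,f_m]/(r_1,\dots,r_l).
\]
These coordinates depend on $y_0$, but the functions $F_j(y,y')=f_j(yy'^{-1})$ do
not: they lie in $C\otimes_KC$. Let $E\subseteq C$ be the smallest $K$-subspace
such that all $F_j$ lie in $E\otimes_KC$. It is spanned by the coefficients of
the $F_j$ in any basis of the second factor, so its formation commutes with
extension of $K$. We have inclusions of $\Kb$-vector spaces
\begin{equation}\label{E:sandwich}
\langle f_1,\dots,f_m\rangle\subseteq E_{\Kb}\subseteq\langle a_1,\dots,a_n\rangle .
\end{equation}
For the first, put $y'=y_0$. For the second, put $g=yy_0^{-1}$ and
$h=y_0y'^{-1}$ in \eqref{E:comp}.

In particular, $E$ is spanned by $n$ elements $e_1,\dots,e_n$. By
\eqref{E:sandwich}, over $\Kb$ we can write $f_j=\ell_j(e)$ with $\ell_j$ linear,
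and $e_\nu=\phi_\nu(f)$ with $\deg\phi_\nu\le D$. The substitutions $T\mapsto e$
and $f\mapsto\ell(T)$ then give mutually inverse isomorphisms between
\[
\Kb[T_1,\dots,T_n]\big/\bigl(r_i(\ell(T)),\;T_\nu-\phi_\nu(\ell(T))\bigr)_{i,\nu}
\qquad\text{and}\qquad C_{\Kb}.
\]
So the map $K[T]\to C$, $T\mapsto e$, is surjective and its kernel is generated
by polynomials of degree at most $D$, since both properties can be checked over
$\Kb$. This proves the claim.

At most $N=\binom{n+D}{D}$ such polynomials are linearly independent. Hence every
nonempty $Z_x$ is a base change of a fibre of one morphism of finite type, the
universal zero scheme of $N$ polynomials, whose base is $\A^{N^2}_{\Z}$. Over an
integral closed subscheme of this base, either the fibres are empty over a dense
open, or a closed point of the generic fibre spreads out to a finite locally free
multisection over a dense open. By noetherian induction, there is a $d$ such that
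every nonempty fibre has a closed point of degree at most $d$. This property is
preserved by extension of the ground field.
\end{proof}

\begin{proposition}\label{P:bounded}
Let $\sX$ be quasi-compact and quasi-separated with affine stabilizers. Let
$\{X_\alpha\to\sX\}$ be a family of smooth morphisms of algebraic stacks such
that every field-valued point of $\sX$ lifts to some $X_\alpha$. Then a finite
subfamily has the same property.
\end{proposition}

\begin{proof}
By the two lemmas, it is enough to treat the points that lift to a fixed slice
$Z$ over an extension of a fixed degree $d$. Suppose that no finite subfamily
lifts all of them. For each finite set $i$ of indices, choose such a point
$x_i\in\sX(K_i)$ that lifts to no $X_\alpha$ with $\alpha\in i$. Put
$R=Z\times_{\sX}Z$. Then $x_i$ is given by a descent datum along an extension
$L_i/K_i$ of degree $d$, that is, by a point of $Z(L_i)$ and a cocycle in
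$R(L_i\otimes_{K_i}L_i)$.

Put $\Lambda=\prod K_i$ and $\Lambda'=\prod L_i$. Choosing bases shows that
$\Lambda'$ is free of rank $d$ over $\Lambda$, and that its tensor powers over
$\Lambda$ are the products of those of the $L_i$ over $K_i$. As $Z$ and $R$ are
affine, the descent data assemble to a point of $Z(\Lambda')$ and a cocycle in
$R(\Lambda'\otimes_\Lambda\Lambda')$. By fppf descent, we obtain
$x\in\sX(\Lambda)$ that restricts to $x_i$ for every $i$.

Each element of $\Lambda$ is a unit times an idempotent, so the local rings of
$\Lambda$ are fields. Thus $x$ lifts to some $X_\alpha$ over each local ring, and
hence over a Zariski neighbourhood of each point. Finitely many of these
neighbourhoods cover $\Spec\Lambda$. If $i$ is the finite set of indices that
they use, then $x_i$ lifts to some $X_\alpha$ with $\alpha\in i$, a
contradiction.
\end{proof}

For existence, let $\sX$ be any algebraic stack. Between two $\sX$-morphisms of
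stacks representable over $\sX$ there is at most one $2$-morphism. These stacks
therefore form an ordinary category with fibre products, and we take group
actions in this category. If $Y$ is a scheme over $\sX$, such an action of a
finite group $G$ amounts to an action on the scheme $Y$ together with a descent
of $Y\to\sX$ to $[Y/G]$.

A \emph{Galois chart} at a field-valued point $x\in\sX(K)$ is a triple $(L,Y,y)$,
where
\begin{itemize}
\item $L/K$ is a finite Galois extension, with group $G=\Aut(\Spec L/\Spec K)$;
\item $Y\to\sX$ is smooth and representable, and $G$ acts on $Y$ over $\sX$; and
\item $y\colon\Spec L\to Y$ is a $G$-equivariant $\sX$-morphism.
\end{itemize}
We may always enlarge $L$, letting the new group act on $Y$ through $G$. On
quotients, $y$ induces a lift $\Spec K\to[Y/G]$ of $x$.

\begin{proposition}\label{P:chart}
Every field-valued point $x\in\sX(K)$ has a Galois chart $(L,Y,y)$ in which $Y$
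is an affine scheme. If $\sX$ is Deligne--Mumford, then $Y\to\sX$ can also be
chosen \'etale.
\end{proposition}

\begin{proof}
From any chart $(L,Y,y)$ we build another. Choose a smooth morphism
$\pi\colon V\to Y$ with $V$ affine and $V_y\neq\emptyset$. By (A), after
enlarging $L$ we have $y=\pi v$ for some $v\colon\Spec L\to V$. Let $Y'$ be the
fibre product over $Y$ of the morphisms $g^{-1}\pi\colon V\to Y$, for $g\in G$.
It is smooth and representable over $Y$. On schemes over $\sX$, its functor of
points is
\[
Y'=\{(w,(v_g)_{g\in G}) : w\in Y,\ v_g\in V,\ \pi v_g=gw\}.
\]
Let $h\in G$ act by $h\cdot(w,(v_g)_g)=(hw,(v_{gh})_g)$. Then
$y'=(y,(v\circ g)_g)$ is an equivariant morphism $\Spec L\to Y'$, so $(L,Y',y')$
is a chart.

The projection from $Y'$ to the affine scheme $\prod_{g\in G}V$ is a base change
of the diagonal $Y\to\prod_{g\in G}Y$. We draw three conclusions.
\begin{enumerate}
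\item The diagonal is always representable, so $Y'$ is an algebraic space.
\item If $Y$ is an algebraic space, the diagonal is a monomorphism, so $Y'$ is
  separated.
\item If $Y$ is a separated algebraic space, the diagonal is a closed immersion,
  so $Y'$ is affine.
\end{enumerate}
Now start from the chart $(K,\sX,x)$ and apply the construction three times. If
$\sX$ is Deligne--Mumford, choose $\pi$ \'etale each time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}]
Let $(L,Y,y)$ be a Galois chart at $x\in\sX(K)$ with $Y$ affine. Let
$Q\subseteq\prod_{g\in G}\A^1_{\Z}$ be the affine open on which all differences
of distinct coordinates are invertible. The group $G$ acts freely on $Q$ by
$h\cdot(c_g)_g=(c_{gh})_g$. A primitive element of $L/K$, viewed as a morphism
$\theta\colon\Spec L\to\A^1_{\Z}$, gives an equivariant morphism
$(\theta\circ g)_g\colon\Spec L\to Q$. Replacing $Y$ by $Y\times Q$, we may thus
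assume that $G$ acts freely on the scheme $Y$. Then $[Y/G]$ is the affine scheme
$\Spec\Gamma(Y,\mathcal{O}_Y)^G$. It is smooth over $\sX$, and $x$ lifts to it.

Affine schemes smooth over $\sX$ are locally of finite presentation over it, so
their isomorphism classes form a set. Let $\{X_\alpha\}$ be a set of
representatives. We have just shown that $\coprod_\alpha X_\alpha\to\sX$ is a
smooth-Nisnevich covering, which is (1). In the situation of (2), finitely many
$X_\alpha$ suffice by Proposition~\ref{P:bounded}, and their disjoint union is
affine.
\end{proof}

\section{Application to Deligne--Mumford stacks}

For a Deligne--Mumford stack, the only step above that loses \'etaleness is the
passage from $Y$ to $Y\times Q$. It remains to see when this step can be avoided.

\begin{proof}[Proof of Theorem \ref{DM}]
By Proposition~\ref{P:chart}, each $x\in\sX(K)$ has a Galois chart $(L,Y,y)$ with
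$Y$ affine and \'etale over $\sX$. Then $[Y/G]\to\sX$ is \'etale and $x$ lifts to
it. Taking a disjoint union as before gives (1).

For (2), suppose that $X\to\sX$ is an \'etale smooth-Nisnevich covering by a
scheme. Let $x\in\sX(k)$ be a field-valued point and $G\subseteq\Aut(x)$ a finite
subgroup. We may assume that $k$ is algebraically closed. The induced morphism
$BG_k\to\sX$ is representable, so $X\times_{\sX}BG_k\to BG_k$ is an \'etale
smooth-Nisnevich covering by an algebraic space. By Example~\ref{ex:BG}, $G$ is
trivial.

Conversely, suppose that all the groups $\Aut(x)$ are torsion-free, and let
$(L,Y,y)$ be an affine \'etale chart at $x$. The image $\eta\in Y$ of $y$ is
fixed by $G$. Let $H$ be the kernel of the action of $G$ on $\kappa(\eta)$. It is
the automorphism group of $y$ in $[Y/G]$, and it is finite, so it maps trivially
to $\Aut(x_L)$. This says that $hy=y$ as $\sX$-morphisms, for all $h\in H$.

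Since $Y\to\sX$ is \'etale and representable, its diagonal is an open immersion.
So the locus on which every $h\in H$ agrees with the identity as an
$\sX$-morphism is a $G$-stable open neighbourhood of $\eta$. Remove from it the
fixed subschemes of the elements of $G\setminus H$, which are closed and miss
$\eta$. What remains is $G$-stable. It contains a $G$-stable affine neighbourhood
$W$ of $\eta$, namely the intersection of the translates of any affine
neighbourhood inside it. Now $G/H$ acts on $W$ over $\sX$, and the action on the
scheme $W$ is free. The quotient is thus an affine scheme \'etale over $\sX$, and
$y$ descends to a lift of $x$ to it. A disjoint union of such quotients is the
required covering.

Finally, if $\sX$ is quasi-compact and quasi-separated, then its stabilizers are
finite, hence affine. Proposition~\ref{P:bounded} then shows that finitely many
terms suffice in both disjoint unions.
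\end{proof}

\end{document}
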